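\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\newcommand{\Fc}{\mathscr{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Log}[1]{\log^{[#1]}}
\newcommand{\Exp}[1]{\exp^{[#1]}}

\title{Optimal speed of convergence for analytic cocycles over correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend Dinh's convergence theorem for analytic multiplicative cocycles
to arbitrary correspondences on compact complex spaces. For cocycles with
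finitely many values on a K\"ahler manifold of dimension $k$, the error is
at most a constant over the logarithm iterated $k-1$ times. For
correspondences, this speed is optimal in every dimension $k\geq 2$.
\end{abstract}

\noindent {\bf AMS classification:} 37F, 32H

\noindent {\bf Key-words:} multiplicative cocycle, correspondence,
recurrent set, speed of convergence

\section{Introduction} \label{section_introduction}

This paper is concerned with the growth, along backward orbits, of cocycles
which are upper semi-continuous for the Zariski topology. The main example
is the local multiplicity of the iterates of a holomorphic map. The growth
along forward orbits was described by Favre \cite{Favre}. For an open
holomorphic self-map of an irreducible compact complex space, Dinh
\cite[Th.~1.2]{Dinh} proved that the backward growth rate exists at every
point and that its upper level sets are invariant analytic sets. This result
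is used in equidistribution problems, see e.g. \cite{Ahn,Taflin}. Gignac
\cite{Gignac} gave a version for continuous maps of Noetherian spaces, and
Matsuzawa \cite[App.~B]{Matsuzawa} one for rational maps, over the locus
where all the iterates are finite. These results concern single-valued maps
and are qualitative. Our aim is to remove the hypotheses on the map and to
find the speed of convergence.

Let $X$ be a reduced compact complex space of dimension $k$, possibly
singular or reducible. A {\it correspondence} $f$ on $X$ is given by an
arbitrary analytic subset $\Gamma$ of $X\times X$, its graph. Nothing is
assumed on the dimension of $\Gamma$ or on its projections. A {\it path of
length} $n$ from $x_0$ to $x_n$ is a sequence $\gamma=(x_0,\ldots,x_n)$
with $(x_{i-1},x_i)\in\Gamma$ for $1\leq i\leq n$. For $A\subset X$, denote
by $f^n(A)$ the set of ends of the paths of length $n$ starting in $A$. The
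{\it orbit} of $A$ is $\bigcup_{n\geq0}f^n(A)$. When $f$ is a meromorphic
map, paths may go through the indeterminacy set.

Let $\kappa:\Gamma\to[1,+\infty[$ be upper semi-continuous for the
Zariski topology. It generates an {\it analytic multiplicative cocycle}
$$\kappa_n(\gamma):=\prod_{i=1}^n\kappa(x_{i-1},x_i).$$
Define $\kappa_{-n}(x)$ as the maximum of $\kappa_n$ over the paths of length
$n$ ending at $x$, and as $0$ if there is no such path. If $f$ is a
holomorphic map, a path is determined by its origin and these are the
functions studied in \cite{Dinh}. The role of periodic analytic sets will be
played by the following ones.

\begin{definition} \rm
Let $\delta>0$ and $m\geq1$. A non-empty irreducible analytic set
$Y\subset X$ is {\it $\delta$-recurrent with period} $m$ if every point of
$Y$ is the end of a path $\gamma$ of length $m$ which starts in $Y$ and
satisfies $\kappa_m(\gamma)\geq\delta^m$.
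\end{definition}

\begin{theorem} \label{th_limit}
For every correspondence, $[\kappa_{-n}]^{1/n}$ has a limit $\kappa_-$ at each
point of $X$. For any $\delta>0$, the set $\{\kappa_-\geq\delta\}$ is the
orbit of a finite union of $\delta$-recurrent sets. It lies in the orbit of
$\{\kappa_{-n}\geq\delta^n\}$ for all $n\geq1$, with equality for $n$ large.
On its complement we have $\kappa_{-n}\leq c\delta_0^n$ for all $n$, with
constants $c>0$ and $0<\delta_0<\delta$.
\end{theorem}

For the speed of convergence we use the following hypothesis.
\begin{itemize}
\item[(H)] $X$ is a holomorphic image of a connected compact K\"ahler
manifold of the same dimension $k\geq1$, and $\kappa$ takes finitely many
values.
\end{itemize}
The first condition holds for all irreducible projective varieties. The
second one is automatic for integer-valued $\kappa$, and there is no speed
without it, see Example \ref{ex_slow}. Denote by $\Log{p}$ and $\Exp{p}$ the
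iterates of order $p$ of $\log$ and $\exp$; those of order $0$ are the
identity. Our main theorem is the following.

\begin{theorem} \label{th_speed}
Under {\rm (H)}, there are constants $C$ and $n_0$ and a positive function
$c$ on $X$ such that for all $x\in X$ and $n\geq n_0$
$$c(x)\,\kappa_-(x)^n\leq\kappa_{-n}(x)\leq\kappa_-(x)^n
\exp\Big(\frac{Cn}{\Log{k-1}n}\Big).$$
The upper bound is optimal for every $k\geq2$: there are a correspondence on
$\P^k$ which is a finite union of automorphisms, a function $\kappa$ with
values in $\{1,2\}$, a point $x$ and a constant $C'>0$ such that
$$\kappa_-(x)=1\quad\mbox{and}\quad
\kappa_{-n}(x)\geq\exp\Big(\frac{C'n}{\Log{k-1}n}\Big)
\quad\mbox{for all large } n.$$
For $k\geq4$, there is such an example where $f$ is a dominant rational map
of $\P^k$, with $\Log{k-3}$ in place of $\Log{k-1}$.
\end{theorem}

So even for rational maps, the number of logarithms has to grow with the
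dimension. Exchanging the two factors of $X\times X$ gives the same theorems
for forward paths.

When $f$ is a holomorphic map, we also consider {\it sub-multiplicative}
cocycles. These are sequences of Zariski upper semi-continuous functions
$\kappa_n:X\to[1,+\infty[$ with
$\kappa_{n+m}\leq\kappa_n\cdot(\kappa_m\circ f^n)$, and $\kappa_{-n}(x)$ is
the maximum of $\kappa_n$ on $f^{-n}(x)$, or $0$ if this set is empty. The
next statement contains \cite[Th.~1.2]{Dinh}. Its main new point is the
estimate (\ref{eq_uniform}).

\begin{corollary} \label{cor_map}
Let $f:X\to X$ be any holomorphic map and $(\kappa_n)$ a sub-multiplicative
cocycle. Then $[\kappa_{-n}]^{1/n}$ converges uniformly to a function
$\kappa_-$. For $\delta\geq1$, the set $\Sigma:=\{\kappa_-\geq\delta\}$ is
analytic, satisfies $f(\Sigma)=\Sigma$ and lies in the orbit of
$\{\kappa_n\geq\delta^n\}$ for all $n$. For each irreducible component $V$ of
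$\Sigma$ there is $p\geq1$ such that $f^p(V)=V$ and $\kappa_p\geq\delta^p$ on
$V$. If the cocycle is multiplicative, {\rm (H)} holds and $k\geq2$, then
\begin{equation} \label{eq_uniform}
\sup_X\big|[\kappa_{-n}]^{1/n}-\kappa_-\big|
=O\Big(\frac{1}{\Log{k-1}n}\Big).
\end{equation}
\end{corollary}

We do not know the optimal speed in the smaller class of holomorphic maps. We
prove that the right hand side of (\ref{eq_uniform}) cannot be replaced, in
all dimensions, by $O(n^{-\beta})$ with $\beta>1/2$ (Proposition
\ref{prop_abelian}). We also show that $\kappa_{-n}(x)/\kappa_-(x)^n$ can be
unbounded at a given point $x$, even for the local multiplicities of an
endomorphism of $\P^4$ (Proposition \ref{prop_mult}).

Note that two features of Corollary \ref{cor_map} are lost for
correspondences. Sub-multiplicative cocycles need not have a growth rate, as
one sees by transposing the graph in \cite[Ex.~2.6]{Dinh}. The level sets
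need not be analytic: for the union of $z\mapsto z$ and $z\mapsto z+1$ on
$\P^1$, with $\kappa=2$ at $(0,0)$ and $\kappa=1$ elsewhere, we have
$\{\kappa_-\geq2\}=\{0,1,2,\ldots\}$.

We use two ideas of Bell, Ghioca and Tucker \cite{BGT} on the return times of
one orbit to a subvariety. The first is to take a minimal closed set visited
with positive density. The second is to lower its dimension step by step
using B\'ezout's theorem, which leads in \cite[Rem.~4.2]{BGT} to a recursive
bound for the ratio of an arithmetic progression of return times. See also
\cite[Th.~5.2]{Xie} for a uniform qualitative statement on return times. Our
optimal example is built from nested counters, in the spirit of the tower
bounds for faulty channel machines in \cite{BMOSW}. Proposition
\ref{prop_mult} relies on the same $2$-adic mechanism as Yang's recent example
\cite{Yang} of a backward orbit with an infinite but very sparse return set.

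\section{Recurrent sets and convergence} \label{section_limit}

In this section, we prove Theorem \ref{th_limit} and the qualitative part of
Corollary \ref{cor_map}. Decreasing sequences of compact analytic sets are
stationary. Hence, an upper semi-continuous function $\varphi$ attains its
maximum on each non-empty analytic set, and for any $t$ there is $t'<t$ with
$\{\varphi\geq t'\}=\{\varphi\geq t\}$. The paths of length $n$ form an
analytic subset of $X^{n+1}$ on which $\kappa_n$ is upper semi-continuous. By
Remmert's theorem, $\kappa_{-n}$ is upper semi-continuous too.

Fix $M\geq0$ with $\log\kappa\leq M$. The {\it weight} of a path $\gamma$ of
length $n$ is $s(\gamma):=\log\kappa_n(\gamma)$. It belongs to $[0,nM]$ and
is additive under concatenation.

\begin{lemma} \label{lemma_lower}
If $Y$ is $e^t$-recurrent with period $m$ and $x\in f^j(Y)$, then
$$\log\kappa_{-n}(x)\geq nt-(j+m)M\quad\mbox{for all } n\geq1.$$
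\end{lemma}
\proof
A path of length $j$ from $Y$ to $x$ can be extended backward indefinitely by
paths of length $m$ and weight $\geq mt$ going from $Y$ to $Y$. In
particular, $t\leq M$ and $\kappa_{-n}(x)\geq1$, which settles the case
$t\leq0$. If $t>0$, the last $n$ steps have weight at least $(n-j-m)t$.
\endproof

The following proposition is a converse of this lemma.

\begin{proposition} \label{prop_key}
For any $t\in\R$, there are a finite, possibly empty, union $F$ of
$e^t$-recurrent sets and constants $t'<t$ and $C$ such that
$s(\gamma)\leq nt'+C$ for every $n$ and every path $\gamma$ of length $n$
which avoids $F$.
\end{proposition}
\proof
Let $\Fc$ be the family of finite unions of $e^t$-recurrent sets. For
$F\in\Fc$, let $a_n(F)$ be the supremum of the weights of the paths of length
$n$ avoiding $F$, with $\sup\emptyset=-\infty$. This sequence is sub-additive.
If $a_N(F)<Nt$ for some $F$ and some $N\geq1$, we conclude by cutting paths
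into pieces of length $N$. So assume that
$$a:=\inf\big\{a_n(F)/n:\ F\in\Fc,\ n\geq1\big\}\geq t.$$
Then $0\leq a\leq M$. We will reach a contradiction.

The pairs $\alpha=(F,n)$ form a directed set, ordered by inclusion in $F$ and
by size in $n$. For each of them, choose a path $\gamma_\alpha$ of length $n$
avoiding $F$ with $s(\gamma_\alpha)\geq na-1$. For an analytic set $A$, let
$N_\alpha(A)$ be the number of times at which $\gamma_\alpha$ is in $A$, and
define
$$\mu(A):=\limsup_{\alpha=(F,n)}N_\alpha(A)/n.$$
We have $\mu(X)=1$, $\mu(A\cup B)\leq\mu(A)+\mu(B)$ and $\mu(F)=0$ for
$F\in\Fc$. Let $Y$ be minimal among the analytic sets with $\mu(Y)>0$. It is
irreducible and is not $e^t$-recurrent. Hence, it is not $e^a$-recurrent.

So for each $m\geq1$, there are a point of $Y$ and a number $\eta_m>0$ such
that all paths of length $m$ from $Y$ to this point have weight less than
$ma-\eta_m$. Let $Y_m$ be the set of ends of the paths of length $m$ from $Y$
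to $Y$ with weight $\geq ma-\eta_m$. It is a proper analytic subset of $Y$.
Thus, $\mu(Y_m)=0$.

Put $\rho:=\mu(Y)/4$, fix an integer $L_0\geq1/\rho$ and let
$\eta:=\min_{m\leq L_0}\eta_m$. By sub-additivity and the definition of $a$,
there are $F_0\in\Fc$ and $L\geq L_0$ such that
$$a_m(F_0)\leq m(a+\rho\eta/2)\quad\mbox{for all } m>L.$$
Let $Y':=Y_1\cup\ldots\cup Y_L$. Given $0<\epsilon<\rho$, we can find
$\alpha=(F,n)$ with
$$F\supset F_0,\quad n\geq1/\epsilon,\quad N_\alpha(Y)\geq3\rho n+1
\quad\mbox{and}\quad N_\alpha(Y')\leq\epsilon n.$$
Cut $\gamma_\alpha$ at each visit to $Y$. The {\it excess} of a piece of
length $m$ is its weight minus $ma$. There are three kinds of pieces.

The pieces of length $\leq L$ going from $Y$ to $Y\setminus Y'$ have negative
excess. At least $3\rho n-n/L_0-\epsilon n\geq\rho n$ of them have length
$\leq L_0$, and each of these has excess $\leq-\eta$. The pieces of length
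$>L$ avoid $F_0$, so their total excess is at most $\rho\eta n/2$. There
remain at most $\epsilon n+2\leq3\epsilon n$ pieces, each with excess
$\leq LM$. Taking the sum gives
$$-\epsilon n\leq-1\leq s(\gamma_\alpha)-na\leq-\rho\eta n/2+3\epsilon nLM.$$
This is impossible for $\epsilon$ small enough.
\endproof

\noindent
{\bf Proof of Theorem \ref{th_limit}.} Apply Proposition \ref{prop_key} to
$t=\log\delta$ and let $\Sigma$ be the orbit of $F$. By Lemma
\ref{lemma_lower}, $\liminf[\kappa_{-n}]^{1/n}\geq\delta$ on $\Sigma$. A path
ending outside $\Sigma$ avoids $F$, so $\kappa_{-n}\leq e^{nt'+C}$ outside
$\Sigma$. Thus, at any point, no $\delta>0$ lies strictly between the lower
and upper limits of $[\kappa_{-n}]^{1/n}$. The limit $\kappa_-$ therefore
exists and $\{\kappa_-\geq\delta\}=\Sigma$.

For $n$ large, the above bound shows that
$A_n:=\{\kappa_{-n}\geq\delta^n\}$ is contained in $\Sigma$, and so is its
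orbit. Conversely, fix any $n\geq1$ and choose $0<\delta_1<\delta$ such that
$\kappa_{-n}\leq\delta_1^n$ outside $A_n$. If $x$ is not in the orbit of
$A_n$, all paths ending at $x$ avoid $A_n$. Cutting them into pieces of length
$n$ gives $\kappa_{-qn}(x)\leq\delta_1^{qn}$ for $q\geq1$. Hence,
$x\notin\Sigma$.
\hfill $\square$

\medskip

Observe that $\kappa_-$ has values in $\{0\}\cup[1,e^M]$. The case $\delta=1$
of the theorem shows that, for $n$ large, $\kappa_{-n}$ vanishes identically
on $\{\kappa_-=0\}$. If $f$ is a holomorphic map and $Y$ is recurrent with
period $m$, then $Y\subset f^m(Y)$ and the latter set is irreducible of
dimension $\leq\dim Y$. So $f^m(Y)=Y$, and every point $x$ has the following
property:
\begin{itemize}
\item[$(*)$] if $x$ is in the orbit of a recurrent set $Y$ with period $m$,
then $x\in f^j(Y)$ for some $0\leq j<m$.
\end{itemize}

\noindent
{\bf Proof of Corollary \ref{cor_map}, except for (\ref{eq_uniform}).}
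Let $t:=\log\delta\geq0$ and $M:=\max\log\kappa_1$. For $L\geq1$, apply
Theorem \ref{th_limit} to $f^L$, to the multiplicative cocycle generated by
$\kappa_L$ and to the level $\delta^L$. The level set $\Sigma_L$ that we obtain
is analytic and $f^L(\Sigma_L)=\Sigma_L$. Sub-multiplicativity gives
$\Sigma_{L'}\subset\Sigma_L$ when $L$ divides $L'$. So $\Sigma_{j!}$ is equal
to a fixed analytic set $\Sigma$ for $j$ large. The last assertion of Theorem
\ref{th_limit} and sub-multiplicativity give constants $t'<t$ and $C$ with
\begin{equation} \label{eq_off}
\log\kappa_{-n}\leq nt'+C\quad\mbox{on } X\setminus\Sigma,
\mbox{ for all } n\geq1.
\end{equation}

Let $V$ be an irreducible component of $\Sigma$. Since an iterate of $f$ maps
$\Sigma$ onto itself, $f^p(V)=V$ for some $p\geq1$. We claim that
$\log\kappa_n\geq nt$ on $V$ if $p$ divides $n$. Choose $L=j!$ divisible by
$n$, with $\Sigma_L=\Sigma$. Then $V=f^{iL}(Y)$ for some $i$ and some set $Y$
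which is $\delta^L$-recurrent for $f^L$, with period $m$ say. As $f^L$ fixes
$V$ and $Y$ is periodic under $f^L$, we get $Y=V$. The analytic set of points
$z\in V$ such that
$$\sum_{i=0}^{m-1}\log\kappa_L(f^{iL}(z))\geq mLt$$
is mapped onto $V$ by $f^{mL}$, so it is equal to $V$. Now, $\kappa_n$ is
equal to $\inf_V\kappa_n$ outside a countable union of proper analytic subsets
of $V$. By Baire's theorem, there is $z\in V$ with
$\kappa_n(f^{in}(z))=\inf_V\kappa_n$ for all $i\geq0$. For this point, the
above sum is at most $(mL/n)\inf_V\log\kappa_n$. The claim follows.

Consider now any $n\geq1$, $0\leq i<p$ and $z\in V$. Let $n'$ be the first
multiple of $p$ with $n'\geq n+i$. Then
$$nt\leq\log\kappa_{n'}(z)\leq\log\kappa_n(f^i(z))+2pM.$$
The orbit $W$ of $V$ satisfies $f(W)=W$. Hence,
\begin{equation} \label{eq_on}
\log\kappa_{-n}\geq nt-2pM\quad\mbox{on } W,\mbox{ for all } n\geq1.
\end{equation}
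Comparing with (\ref{eq_off}) gives $W\subset\Sigma$. So $f(\Sigma)=\Sigma$.

Given $\epsilon>0$, use (\ref{eq_off}) and (\ref{eq_on}) for the finitely many
multiples $t$ of $\epsilon$ in $[0,M+\epsilon]$. At each point $x$, either
$\kappa_{-n}(x)=0$ for all large $n$, or $\frac1n\log\kappa_{-n}(x)$ stays in
an interval of length $2\epsilon$ for all large $n$, and the threshold on $n$
does not depend on $x$. So $[\kappa_{-n}]^{1/n}$ converges uniformly, and
$\Sigma=\{\kappa_-\geq\delta\}$. Finally, the last argument in the proof of
Theorem \ref{th_limit} only needs sub-multiplicativity. It shows that $\Sigma$
lies in the orbit of $\{\kappa_{-n}\geq\delta^n\}=f^n\{\kappa_n\geq\delta^n\}$.
\hfill $\square$

\begin{example} \label{ex_slow} \rm
Let $f(z):=z+1$ on $\P^1$ and let $\epsilon_n$ decrease to $0$. Put
$\kappa(-j):=e^{\epsilon_j}$ for integers $j\geq1$ and $\kappa:=1$ elsewhere.
Then $\kappa_-(0)=1$ while $[\kappa_{-n}(0)]^{1/n}\geq1+\epsilon_n$. The same
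happens at $\infty$ for the sub-multiplicative cocycle equal to
$e^{\epsilon_1+\cdots+\epsilon_n}$ at $\infty$ and to $1$ elsewhere. So there
is no general speed if we drop either multiplicativity or the finiteness of
the set of values.
\end{example}

\section{Speed of convergence} \label{section_speed}

In this section, we prove a quantitative form of Proposition \ref{prop_key}.
On a connected compact K\"ahler manifold with K\"ahler form $\omega$, define
the {\it degree} of an analytic set $A$ by
$$\deg A:=\sum_V\int_V\omega^{\dim V},$$
where $V$ runs over all the irreducible components of $A$. A point has degree
$1$. We need a B\'ezout inequality which takes into account the components of
excess dimension. It follows from standard results on Lelong numbers.

\begin{lemma} \label{lemma_bezout}
For each analytic subset $W$ of such a manifold, there is a constant $c$ such
that $\deg(A\cap W)\leq c\deg A$ for all analytic sets $A$.
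\end{lemma}
\proof
We can assume that $A$ is irreducible of dimension $p$ and is not contained
in $W$. By \cite[Lem.~2.1]{DemaillyPaun}, there are a constant $b>0$ and
smooth functions $\varphi_j$ with $dd^c\varphi_j\geq-b\omega$ which decrease
to a function $\varphi$ locally of the form $\log\sum|g_i|+O(1)$, where the
$g_i$ generate the ideal of $W$. Fix $1\leq q\leq p$. By Stokes' formula, the
positive closed currents $(b\omega+dd^c\varphi_j)^q\wedge[A]$ have mass
$b^q\deg A$. Let $T$ be the limit of a subsequence.

Let $V$ be a component of $A\cap W$ of dimension $p-q$ and $z$ a point of $V$
lying on no other component. Near $z$, the poles of $\varphi$ meet $A$ in
codimension $q$. Hence, the product $(b\omega+dd^c\varphi)^q\wedge[A]$ is
well-defined there and is continuous under decreasing limits of the potentials
\cite[III.4]{Demailly}. So it is equal to $T$ near $z$. Its Lelong number at
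$z$ is at least the product of the Lelong numbers of the factors
\cite[III.7]{Demailly}, hence at least $1$. Siu's decomposition theorem
\cite[III.8]{Demailly} gives $T\geq\sum[V]$, the sum being over all the
components of dimension $p-q$. Their total degree is therefore at most
$b^q\deg A$. It remains to sum over $q$.
\endproof

Until the end of Lemma \ref{lemma_density}, $X$ is a connected compact
K\"ahler manifold and $\kappa$ takes finitely many values. By Lelong's lower
bound for volumes, we can multiply $\omega$ by a constant so that all
non-empty irreducible analytic sets have degree $\geq1$. Then $\deg A$ bounds
the number of components of $A$.

Let $\pi_1,\pi_2$ be the projections of $X\times X$, on which we use the form
$\pi_1^*\omega+\pi_2^*\omega$. We have $\deg(A\times B)\leq4^k\deg A\deg B$.
If $G\subset X\times X$ is irreducible of dimension $p$ and
$q:=\dim\pi_2(G)$, integration along the fibers gives
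$$\deg G\geq\int_G\pi_1^*\omega^{p-q}\wedge\pi_2^*\omega^q\geq\deg\pi_2(G),$$
since the generic fibers have degree $\geq1$. So $\pi_2$ does not increase
degrees.

For each value $v$ of $\log\kappa$, let $f_v$ be the correspondence with graph
$\{\log\kappa\geq v\}$. Apply Lemma \ref{lemma_bezout} to these graphs and to
the diagonal of $X\times X$. We obtain a constant $c$ such that for all
analytic subsets $A,B$ of $X$
\begin{equation} \label{eq_bezout}
\deg f_v(A)\leq c\deg A\quad\mbox{and}\quad\deg(A\cap B)\leq c\deg A\deg B.
\end{equation}
For a {\it word} $w=(v_1,\ldots,v_m)$ in these values, $m\geq1$, put
$f_w(A):=f_{v_m}(\cdots f_{v_1}(A))$. The word of a path is the list of the
values of $\log\kappa$ along it. For $Y$ irreducible and $L\geq1$, let $Y[L]$
be the union of the sets $Y\cap f_w(Y)$ over the words $w$ of length $\leq L$
such that $Y\not\subset f_w(Y)$. It is a proper analytic subset of $Y$. The
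number of words grows at most exponentially, so (\ref{eq_bezout}) gives a
constant $D\geq1$, independent of $Y$ and $L$, such that
\begin{equation} \label{eq_degree}
\deg Y[L]\leq D^L(\deg Y)^2.
\end{equation}

\begin{lemma} \label{lemma_density}
Let $Z\subset X$ be an analytic set of dimension $\leq p$. There is $C>0$ with
the following property. Let $0<\epsilon\leq1$ and $n\geq\Exp{p}(C/\epsilon)$.
Let $(x_0,\ldots,x_n)$ be a path and $S$ a set of at least $\epsilon n$ indices
$j$ such that $x_j\in Z$. Then there are $j<j'$ in $S$ and an irreducible
analytic set $Y$ containing $x_j$ such that $Y\subset f_w(Y)$, where $w$ is the
word of $(x_j,\ldots,x_{j'})$.
\end{lemma}
\proof
We can assume that $Z$ is not empty. Fix $B\geq2$ such that
$4A^3D^{2A}\leq e^{BA}$ for all $A\geq1$. Define $C:=2B\deg Z$,
$A_0:=\epsilon^{-1}\deg Z$ and $A_{i+1}:=e^{BA_i}$. Since $2B\leq e^B$, we
have $2BA_{i+1}\leq e^{2BA_i}$. Therefore,
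$$4A_i\leq2BA_i\leq\Exp{i}(C/\epsilon)\leq n\quad\mbox{for } 0\leq i\leq p.$$
Assume that the conclusion fails. For $0\leq i\leq p+1$, we construct
irreducible analytic sets $Y_i$ and sets $S_i\subset S$ such that
$$\dim Y_i\leq p-i,\quad\deg Y_i\leq A_i,\quad\#S_i\geq n/A_i
\quad\mbox{and}\quad x_j\in Y_i\mbox{ for } j\in S_i.$$
For $i=p+1$ this is absurd, as $Y_{p+1}$ is not empty.

Since $Z$ has at most $\deg Z$ components, one of them can be taken as $Y_0$.
Suppose that $Y_i$ and $S_i$ are given, with $i\leq p$. At most $n/(2A_i)$ gaps
between consecutive elements of $S_i$ exceed $2A_i$. So the number of
consecutive pairs $j<j'$ in $S_i$ with $j'-j\leq2A_i$ is at least
$$\frac{n}{A_i}-1-\frac{n}{2A_i}\geq\frac{n}{4A_i}.$$
For such a pair, with word $w$, we have $x_{j'}\in Y_i\cap f_w(Y_i)$, and
$Y_i\not\subset f_w(Y_i)$ by assumption. Hence, $x_{j'}\in Y_i[2A_i]$. By
(\ref{eq_degree}), this set has degree at most $A_i^2D^{2A_i}\leq A_{i+1}$. One
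of its components contains $x_{j'}$ for at least
$n/(4A_i^3D^{2A_i})\geq n/A_{i+1}$ of the indices $j'$. We take this component
as $Y_{i+1}$ and these indices as $S_{i+1}$.
\endproof

The lemma gives no control on the weight of the word $w$. We gain this control
by choosing for $S$ a set of record times, as in the proof of Pliss' lemma.

\begin{proposition} \label{prop_speed}
Under {\rm (H)}, there is $C>0$ with the following property. If $t\geq-1$,
$0<\epsilon\leq1$ and $n\geq\Exp{k-1}(C/\epsilon)$, then every path of length
$n$ and weight $\geq n(t+\epsilon)$ meets an $e^t$-recurrent set with period
at most $n$.
\end{proposition}
\proof
Let $\pi:\widehat X\to X$ be the surjective map given by (H). Pull $\Gamma$ and
$\kappa$ back by $\pi\times\pi$. Paths in $X$ lift to paths of the same weight,
and $\pi$ sends $e^t$-recurrent sets to $e^t$-recurrent sets with the same
period. So we can assume that $X$ is a connected K\"ahler manifold.

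Let $(x_0,\ldots,x_n)$ be the path, $(v_1,\ldots,v_n)$ its word and
$\sigma_j:=\sum_{i=1}^j(v_i-t)$. Let $S$ be the set of $j\geq1$ such that
$\sigma_j>\sigma_i$ for all $0\leq i<j$. Since $\sigma_0=0$,
$\sigma_n\geq\epsilon n$ and $\sigma_j-\sigma_{j-1}\leq M+1$, we have
$\#S\geq\epsilon n/(M+1)$.

For $j\in S$ we have $v_j>t$. If $f_{v_j}(X)=X$ for such a $j$, then $X$ is
$e^t$-recurrent with period $1$. Otherwise, the points $x_j$, $j\in S$, belong
to the union $Z$ of those sets $f_v(X)$ which are different from $X$. This set
depends only on $\kappa$ and has dimension $\leq k-1$. If $C$ is large enough,
Lemma \ref{lemma_density} gives $j<j'$ in $S$ and an irreducible set $Y$
containing $x_j$ with $Y\subset f_w(Y)$, where $w=(v_{j+1},\ldots,v_{j'})$. As
$\sigma_{j'}>\sigma_j$, the sum of the letters of $w$ exceeds $(j'-j)t$. So $Y$
is $e^t$-recurrent with period $j'-j$.
\endproof

\noindent
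{\bf Proof of the estimates in Theorem \ref{th_speed}.} We saw in Section
\ref{section_limit} that $\kappa_{-n}=0$ on $\{\kappa_-=0\}$ for $n$ large. So
assume that $\lambda:=\log\kappa_-(x)\geq0$. By Theorem \ref{th_limit}, $x$ is
in the orbit of an $e^\lambda$-recurrent set, and Lemma \ref{lemma_lower} gives
the lower bound.

Let $C$ be as in Proposition \ref{prop_speed} and $n$ so large that
$\epsilon:=C/\Log{k-1}n$ belongs to $]0,1]$. Suppose that
$\log\kappa_{-n}(x)>n(\lambda+\epsilon)$. Then a path of length $n$ ending at
$x$ has weight $n(t+\epsilon)$ with $t>\lambda$. It meets an $e^t$-recurrent
set, so $\lambda\geq t$ by Lemma \ref{lemma_lower}. This is a contradiction.
\hfill $\square$

\medskip

\noindent
{\bf End of the proof of Corollary \ref{cor_map}.} We need a lower bound which
is uniform in $x$. Assume again that $\lambda:=\log\kappa_-(x)\geq0$. For $n$
large, put $N:=\lfloor\sqrt n\rfloor$ and $\epsilon:=C/\Log{k-1}N$. By Theorem
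\ref{th_limit}, $x$ is in the orbit of the end of a path of length $N$ and
weight $\geq N\lambda$. By Proposition \ref{prop_speed}, this path meets an
$e^{\lambda-\epsilon}$-recurrent set with period $\leq N$. Property $(*)$ and
Lemma \ref{lemma_lower} give
$$\frac1n\log\kappa_{-n}(x)\geq\lambda-\epsilon-\frac{2NM}{n}.$$
For $k\geq2$, the last two terms are $O(1/\Log{k-1}n)$. Together with the upper
bound in Theorem \ref{th_speed}, this implies (\ref{eq_uniform}).
\hfill $\square$

\section{Optimality of the speed} \label{section_optimal}

We now construct the examples announced in Theorem \ref{th_speed}. Let
$k\geq2$ and let $z=(z_0,\ldots,z_{k-1})$ be coordinates on
$\C^k\subset\P^k$. Consider the following $k+1$ affine automorphisms, where the
coordinates which are not displayed are unchanged:
$$\begin{array}{lll}
h_0: & z_0\mapsto z_0/2, & \\
h_1: & z_0\mapsto(z_0-1)/2, & \\
g_0: & (z_0,z_1)\mapsto(z_0+z_1,\ z_1+1), & \\
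g_i: & (z_0,z_i,z_{i+1})\mapsto(z_0+z_{i+1},\ z_i/2,\ z_{i+1}+1),
     & 1\leq i\leq k-2.
\end{array}$$
We call them {\it moves} and extend them to $\P^k$. Let $\Gamma$ be the set of
pairs $(u(z),z)$ where $u$ is a move and $z\in\P^k$. Let $H$ be the closure of
$\{z_0=0\}$. Put $\kappa:=2$ on $\{(g_0(z),z):z\in H\}$ and $\kappa:=1$
elsewhere. A path ending at $0$, read backward, is obtained by applying a
sequence of moves to $0$. It gains a factor $2$ each time $g_0$ is applied at a
point of $H$.

\begin{lemma} \label{lemma_one}
We have $\kappa_-(0)=1$.
\end{lemma}
\proof
The set $R:=\{z\in\R^k:z_0\geq-1,\ z_1,\ldots,z_{k-1}\geq0\}$ is preserved by
the moves. On this set, a move leaves $z_0+1$ at least half as large as it was.
Clearly $\kappa_-(0)\geq1$. Suppose that $\delta:=\kappa_-(0)>1$. By Theorem
\ref{th_limit}, $0$ is in the orbit of a $\delta$-recurrent set $Y$, with
period $m$ say. So $Y$ meets $R$.

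For each $y\in Y$, there are moves $u_1,\ldots,u_m$ and an index $l$ such that
$$u_m\circ\cdots\circ u_1(y)\in Y,\quad u_l=g_0\quad\mbox{and}\quad
u_{l-1}\circ\cdots\circ u_1(y)\in H.$$
There are finitely many choices, and each defines an analytic condition on $y$.
Since $Y$ is irreducible, one choice works for all $y$. Start from a point of
$Y\cap R$ and repeat these $m$ moves periodically. We obtain a sequence in $R$
which visits $H$ every $m$ steps.

Let $i$ be the largest index such that $g_i$ is one of these moves. The
coordinate $z_{i+1}$ increases in each period and is never halved, so it tends
to infinity. If $g_i$ is applied at a point where $z_{i+1}>2^m$, then
$z_0+1>2^m$ just afterwards. So $z_0$ remains positive during the next $m$
steps. This is a contradiction.
\endproof

\begin{lemma} \label{lemma_many}
There is $C'>0$ such that $\log\kappa_{-n}(0)\geq C'n/\Log{k-1}n$ for $n$
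large.
\end{lemma}
\proof
Put $N_i:=\lceil\Log{k-1-i}n\rceil$ for $0\leq i\leq k-1$. Starting from $0$,
we repeat the following {\it round}. First apply $g_0$. Then, for
$i=1,\ldots,k-2$ in this order, apply $g_i$ if $z_i=2N_i$. Immediately after
each application of a $g_i$, $i\geq0$, bring $z_0$ back to $0$ by using $h_0$
when $z_0$ is even and $h_1$ when it is odd.

All the coordinates remain non-negative integers and each round gains a factor
$2$. For $i\geq1$, the coordinate $z_i$ increases by at most $1$ in a round.
Hence, during the first $n$ rounds we have $z_i\leq2N_i$ for $1\leq i\leq k-1$.
An application of $g_i$ gives $z_0$ a value $\leq2N_{i+1}$. Together with the
return of $z_0$ to $0$, it takes at most $cN_i$ moves, for a constant $c\geq1$
independent of $n$.

For $i\geq1$, each application of $g_i$ lowers $z_i$ by $N_i$. So $g_i$ is used
at most $r/N_i$ times in $r\leq n$ rounds. These rounds therefore take at most
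$cr(N_0+k)$ moves. Choose $r:=\lfloor n/(c(N_0+k))\rfloor$ and complete the
sequence to $n$ moves with $h_0$. We get $\kappa_{-n}(0)\geq2^r$.
\endproof

\noindent
{\bf End of the proof of Theorem \ref{th_speed}.} The two lemmas give the
optimality for correspondences. We now reproduce this example with a rational
map of $\P^{k+2}$. By interpolation, there is a family $U_t$, $t\in\C$, of
affine maps of $\C^k$, polynomial in $t$, such that $U_0,\ldots,U_k$ are the
$k+1$ moves. Define two polynomial maps on $\C\times\C\times\C^k$ by
$$\Phi(a,t,z):=(a,at,U_t(z))\quad\mbox{and}\quad
\Psi(a,t,z):=\big(a,t(t-1)\cdots(t-k),z\big).$$
The first one is birational and the second one is proper and surjective. So
$f:=\Psi\circ\Phi^{-1}$ is a dominant rational map of $\P^{k+2}$. Since $\Psi$
is proper, the part of the graph of $f$ lying in $\P^{k+2}\times\C^{k+2}$ is
exactly the image of $(\Phi,\Psi)$. In particular, the preimages of $(0,0,z)$
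are the points $(0,0,u(z))$ where $u$ is a move. Put $\kappa:=2$ on the closure
of the set of pairs $((0,0,g_0(z)),(0,0,z))$ with $z_0=0$, and $\kappa:=1$
elsewhere. The numbers $\kappa_{-n}(0)$ are the same as before.
\hfill $\square$

\medskip

This construction uses several images of one point, so it does not apply to
holomorphic maps. For them, we have the following weaker obstruction.

\begin{proposition} \label{prop_abelian}
For every $\beta>1/2$, there are an isogeny $f$ of an abelian variety $X$ and a
function $\kappa$ with values in $\{1,2\}$ such that
$$\sup_X\big([\kappa_{-n}]^{1/n}-\kappa_-\big)\geq n^{-\beta}
\quad\mbox{for infinitely many } n.$$
\end{proposition}
\proof
Choose $r$ with $\frac12+\frac{3}{2r}<\beta$ and distinct odd primes
$l_1,\ldots,l_r$. Let $Q(T):=\prod_i\big((T-1)^{l_i}-2\big)$ and $k:=\deg Q$.
Let $E$ be an elliptic curve and $X:=E^k$. Define
$f(z_0,\ldots,z_{k-1}):=(z_1,\ldots,z_k)$, where $z_k$ is given by the linear
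recurrence with characteristic polynomial $Q$. It is an isogeny since
$Q(0)\neq0$. Put $\kappa:=2$ on $\{z_0=0\}$ and $\kappa:=1$ elsewhere.

By Chebotarev's theorem, the primes $p>3$ modulo which $2$ is not an $l_i$-th
power for any $i$ have positive density. For such a prime, the ring
$\mathscr{R}:=\F_p[T]/(Q)$ is the product of the fields $\F_{p^{l_i}}$, and $T$
is invertible in it. The order $N_i$ of $T$ in $\F_{p^{l_i}}^*/\F_p^*$ divides
$(p^{l_i}-1)/(p-1)$, so the $N_i$ are pairwise coprime. We bound them from
below by a classical counting argument. The prime $p$ divides the coefficient
of $2^{1/l_i}$ in $(1+2^{1/l_i})^{N_i}\in\Z[2^{1/l_i}]$, which is a positive
integer $\leq3^{N_i}$. Hence, only $O(y^{2/3})$ of our primes satisfy
$N_i\leq y^{1/3}$. So for infinitely many $p$, all the $N_i$ exceed $p^{1/3}$,
and the order $N$ of $T$ in $\mathscr{R}^*/\F_p^*$ is at least $p^{r/3}$.

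Fix such a $p$. Choose a linear form $\Lambda:\mathscr{R}\to\F_p$ uniformly at
random and put $u_j:=\Lambda(T^j)$. The set of zeros of $(u_j)$ is
$N$-periodic; let $\rho$ be its density. Since $1,T,\ldots,T^{N-1}$ are
pairwise non-proportional, the events $\{u_j=0\}$, $0\leq j<N$, are pairwise
independent, each with probability $1/p$. For $m:=\lfloor N/2\rfloor$, the
variable $\#\{0\leq j<m:u_j=0\}-m\rho$ has mean $0$ and variance
$$\frac1p\Big(1-\frac1p\Big)\frac{m(N-m)}{N}\geq\frac{N}{9p}.$$
So for some $\Lambda$, one of the intervals $[0,m[$ and $[m,N[$ contains at
least $n\rho+\frac13\sqrt{N/p}$ zeros, where $n\in[N/3,N]$ is its length.

Let $\zeta\in E$ be a point of order $p$. The points
$x_j:=(u_j\zeta,\ldots,u_{j+k-1}\zeta)$ form an orbit of $f$, and
$[\kappa_q(x_j)]^{1/q}\to2^\rho$ as $q\to\infty$. The description of the
components of the level sets in Corollary \ref{cor_map} gives
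$\kappa_-(x_j)\leq2^\rho$. Therefore, at $x_m$ or at $x_N$, we have
$$[\kappa_{-n}]^{1/n}-\kappa_-\geq\frac{\log2}{3\sqrt{Np}}
\geq\frac{\log2}{3}\,(3n)^{-\frac12-\frac{3}{2r}}.$$
The result follows by letting $p$ tend to infinity.
\endproof

\section{Meromorphic maps and local multiplicities} \label{section_dynamics}

Let $f$ be a meromorphic self-map of a connected compact K\"ahler manifold $X$
of dimension $k\geq2$, with indeterminacy set $I$. Theorems \ref{th_limit} and
\ref{th_speed} apply at every point of $X$. Define
$X^\circ:=X\setminus\bigcup_{n\geq1}f^n(I)$. This is the complement of a
countable union of proper analytic sets. On it, we recover the properties of
holomorphic maps.

\begin{proposition}
Assume that $\kappa$ takes finitely many values. Then $\kappa_-$ is Zariski
upper semi-continuous on $X^\circ$, and the estimate {\rm (\ref{eq_uniform})}
holds with the supremum taken over $X^\circ$.
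\end{proposition}
\proof
By Theorem \ref{th_limit} and the proof of (\ref{eq_uniform}), it suffices to
check $(*)$ for $x\in X^\circ$. Let $(y_0,\ldots,y_j)$ be a shortest path from
$Y$ to $x$ and suppose that $j\geq m$. A path ending at $x$ does not meet $I$
before its end.

The analytic set of paths of length $m$ from $Y$ to $Y$ has an irreducible
component $W$ whose ends cover $Y$. Take $\gamma\in W$ ending at $y_0$. It
extends to a path ending at $x$, so it avoids $I$ and is determined by its
origin. Thus, the origin map $W\to Y$ has a fiber reduced to one point. Its
image has dimension $\dim W\geq\dim Y$ and is therefore equal to $Y$. So some
element of $W$ starts at $y_0$, and it can only be $(y_0,\ldots,y_m)$. Hence
$y_m\in Y$, which contradicts the minimality of $j$.
\endproof

Finally, let $f$ be a non-constant holomorphic endomorphism of $\P^k$,
$k\geq2$, and let $\kappa_n(y)$ be the local multiplicity of $f^n$ at $y$. This
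cocycle is multiplicative and integer-valued. By Theorem \ref{th_speed}, the
multiplicities in the fiber $f^{-n}(x)$ are at most
$\kappa_-(x)^n\exp(Cn/\Log{k-1}n)$, uniformly in $x$. One may hope to replace
the last factor with a constant depending on $x$, as is possible in dimension
$1$. This is false.

\begin{proposition} \label{prop_mult}
There is a holomorphic endomorphism of $\P^4$ with a non-critical fixed point
$x$ such that the multiplicities in the fibers $f^{-n}(x)$ are unbounded. At
this point, $\kappa_-(x)=1$ and $\kappa_{-n}(x)\to\infty$.
\end{proposition}
\proof
We combine a $2$-adic construction as in \cite{Yang} with a pair of conjugate
complex multiplications as in \cite{GTZ}. Let $E:=\C/\Z[i]$ and let
$\wp:E\to\P^1$ be the quotient by $\pm1$, with $\wp(0)=[1:0]$. The
multiplications by $\alpha:=2+4i$ and by $\overline\alpha$ induce rational maps
of degree $20$ for which $[1:0]$ is a non-critical fixed point. Let
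$P,Q:\C^2\to\C^2$ be their homogeneous lifts fixing $(1,0)$.

The translations by the three points of order $2$ induce M\"obius maps which do
not fix $[1:0]$. Let $G(z,z')$ be the product of the bilinear equations of their
graphs, where $z=(z_0,z_1)$ and $z'=(z'_0,z'_1)$. Then $G$ has degree $6$ and
does not vanish at $z=z'=(1,0)$. It vanishes if $z,z'$ lie over $\wp(a),\wp(b)$
with $a-b$ of order $2$. Define
$$f[z:z':w]:=\big[P(z):Q(z'):w^{20}+wz_0^{13}G(z,z')\big].$$
This map is holomorphic on $\P^4$ and its critical set has equation
$$\det DP(z)\cdot\det DQ(z')\cdot\big(20w^{19}+z_0^{13}G(z,z')\big)=0.$$
So $x:=[1:0:1:0:0]$ is a non-critical fixed point. As $\kappa_p(x)=1$ for all
$p$, Corollary \ref{cor_map} gives $\kappa_-(x)=1$.

Identify the group of points of $E$ whose order is a power of $2$ with
$\Q_2(i)/\Z_2[i]$. Let $v$ be the valuation of $\Q_2(i)$ with $v(2)=1$. We have
$v(\alpha)=v(\overline\alpha)=1$, and $\theta:=\overline\alpha/\alpha$ satisfies
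$v(\theta-1)=2$. So $\theta^l$ is defined for $l\in\Z_2$, and
$v(\theta^l-1)=2+v(l)$. Put $m_1:=3$ and $m_{j+1}:=m_j+2^{m_j-3}$. This sequence
has a limit $\nu$ in $\Z_2$, and $v(m_j-\nu)=m_j-3$. For $m\geq0$, consider the
points $a_m:=\alpha^{-m}\theta^{-\nu}$ and $b_m:=\overline\alpha^{-m}$ of $E$.
They satisfy $a_0=b_0=0$, $\alpha a_{m+1}=a_m$ and
$\overline\alpha b_{m+1}=b_m$. Moreover,
$$a_m-b_m=\overline\alpha^{-m}(\theta^{m-\nu}-1)$$
has valuation $-1$ when $m=m_j$. It is then a point of order $2$.

Starting from $(1,0)$, choose inductively vectors $z^{(m)}$ and $z'^{(m)}$ over
$\wp(a_m)$ and $\wp(b_m)$ with $P(z^{(m+1)})=z^{(m)}$ and
$Q(z'^{(m+1)})=z'^{(m)}$. The points $[z^{(m)}:z'^{(m)}:0]$ form a backward
orbit of $x$, and they are critical for $m=m_1,m_2,\ldots$ Hence,
$\kappa_{-n}(x)\geq2^j$ for $n\geq m_j$.
\endproof

\end{document}
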